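\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\newtheorem{eg}[equation]{Example}
\newtheorem*{rmk*}{Remark}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\cocts}{\mathrm{cocts}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\sCat}{\mathsf{sCat}}
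\newcommand{\Catf}{\mathsf{Cat}_\omega^{\mathrm f}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Lax}{\mathsf{Span}^{\mathrm{lax}}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Fact}{\operatorname{Fact}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calW}{\mathcal{W}}

\title{The Gray tensor product of $(\infty,n)$-categories via mapping cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Campion's theorem that the Gray tensor product of cubes extends uniquely to a monoidal biclosed structure on $(\infty,n)$-categories, for every $n\leq\omega$. No pasting theorem is used. Instead, cutting a cylinder into three parts shows that the strict Gray cylinder is a natural retract of the weak one, and this forces the two to agree. The density of the cubes is proved along the way.
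\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note reproves the existence, the uniqueness and the universal property of the Gray tensor product of $(\infty,n)$-categories, as established in \cite{campion-gray}. The only tensor products that we have to compute are those of an object of Joyal's category $\Theta$ with a finite ordinal.

\subsection*{Context}
The Gray tensor product of strict $\omega$-categories is the monoidal structure whose internal homs classify lax and oplax transformations. In Steiner's description \cite{steiner} it comes from the tensor product of chain complexes. The tensor powers $\square^k$ of the arrow form a full monoidal subcategory $\square\subset\sCat_\omega$, the category of \emph{Gray cubes}.

There are several routes to the weak version. Verity's product of complicial sets \cite{verity} can be carried across Loubaton's comparison of models \cite{loubaton-complicial}. Campion \cite{campion-gray}, building on the two-dimensional case \cite{campion-maehara}, reflects a Day convolution. His proof rests on a pasting theorem for torsion-free complexes \cite{campion-paste}, on results of Ara and Lucas \cite{ara-lucas}, and on the density of $\square$ \cite{campion-dense}. Chanavat has since extended the pasting theorem \cite{chanavat}, and Gepner and Heine have extended the approach to other oriented polytopes \cite{gepner-heine}. Keidar and Neuhauser \cite{keidar-neuhauser} use Day convolution in a new model, based on lax grids, which they prove equivalent to the usual ones.

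\subsection*{Present work}
We stay with $\Theta$-spaces, and prove the following two theorems of \cite{campion-gray} under the letters they have there.

\begin{thma}[See Theorems \ref{thm:exist} and \ref{thm:unique}]
Let $n\in\nats\cup\{\omega\}$. Consider the pairs consisting of a monoidal biclosed structure on $\Cat_n$ and a strong monoidal structure on the canonical functor $\square\to\Cat_n$. The space of such pairs is contractible.
\end{thma}

\begin{thmc}[See Theorem \ref{thm:unique}]
Let $\calE$ be a cocomplete monoidal biclosed $\infty$-category. To give a strong monoidal structure on a cocontinuous functor $\Cat_n\to\calE$ is equivalent to giving one on its restriction to $\square$.
\end{thmc}

As in \cite{campion-gray}, both theorems are also proved for the $\infty$-category $\Catf$ of flagged $(\infty,\infty)$-categories, and for the truncated and coinductive variants (Example \ref{eg:admissible}).

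\subsection*{Method}
Let $T:\Psh(\Theta)\to\Catf$ be the cocontinuous extension of the strict cylinder $\theta\mapsto\theta\otimes[1]$. Every cube is a power of $[1]$. So the main things to show are that $T$ respects the Segal conditions, and that it takes $\square^k$ to $\square^{k+1}$. The first is a direct computation. The second is where one expects to need a pasting theorem, since $T$ is evaluated on a cube by writing that cube as a colimit of objects of $\Theta$. We obtain it from the following statement, in which $N$ is the nerve and ``complex'' has the meaning of Definition \ref{def:complex}.

\begin{thmb}[See Theorem \ref{thm:cylinder}]
For every span of complexes $X=(X_0\leftarrow M\to X_1)$, with strict double mapping cylinder $\Cyl X$, the comparison map
\[w_X: NX_0\amalg_{NM}TNM\amalg_{NM}NX_1\longrightarrow N\Cyl X\]
is an equivalence in $\Catf$. In particular $TNK\simeq N(K\otimes[1])$ for every complex $K$.
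\end{thmb}

Here is the idea. An object of $\Theta$ mapping to $\Cyl X$ lies over $[1]$, so it is itself a double mapping cylinder. The map need not come from a map of spans, but it comes from a \emph{lax} one. If we cut the cylinders into three parts, the outer parts absorb the laxness and the middle part maps by a map of cylinders. This gives a natural section $s$ of $w$. The natural endomorphism $sw$ is invertible on the pieces from which the source of $w$ is glued, so it is invertible. Nothing in this argument depends on how the cells of a cube compose.

\begin{rmk*}
The closest earlier work is Loubaton's. He constructs the Gray product with an $(\infty,1)$-category in the $\Theta$-space model \cite[\S2.3.1]{loubaton-categorical}. He also proves that Gray cylinders, and various mapping cylinders, preserve strictness; see \cite[\S4.3.3]{loubaton-thesis} and \cite[Theorem 1.4.6]{loubaton-effectivity}. Thus Proposition \ref{prop:segal} and Theorem B are, as statements, versions of his results. What we believe to be new is the subdivision proof of Theorem B, together with the retraction of Proposition \ref{prop:retract}, which serves both that proof and the density theorem. The passage to localizations and the use of Day convolution follow \cite{campion-gray}.
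\end{rmk*}

\begin{rmk*}
Beyond general $\infty$-category theory we quote three results: Steiner's embedding (Theorem \ref{thm:steiner}), the comparison of $\Theta$-spaces with Segal objects (Theorem \ref{thm:haugseng}), and the universal properties of Day convolution and of monoidal localization (Theorem \ref{thm:lurie}). None of them concerns weak Gray products. The presheaf models on torsion-free complexes, through which the construction in \cite{campion-gray} passes, are neither used nor reproved.
\end{rmk*}

\subsection*{Outline}
Section \ref{sec:background} fixes definitions. Section \ref{sec:segal} checks the Segal conditions for $\theta\otimes[k]$. Section \ref{sec:cylinders} proves the density of the cubes and Theorem B. The tensor product is constructed in Section \ref{sec:gray} and characterized in Section \ref{sec:unique}.

\subsection*{Notation}
Presheaves take values in spaces. For a set $S$ of maps in a presentable $\infty$-category, $L_S$ is the localization at $S$, and an \emph{$S$-equivalence} is a map inverted by $L_S$. The hom-object of $X$ from $x$ to $y$ is $X(x,y)$. We write $\Fun^\otimes$ for strong monoidal functors.

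\section{Complexes and flagged $(\infty,\infty)$-categories}\label{sec:background}

In this section we recall the chain complexes that describe our strict objects, and then the presheaves that describe the weak ones.

\subsection{Complexes}

\begin{Def}\label{def:complex}
Let $K$ be a chain complex of abelian groups in degrees $\geq0$ with a finite homogeneous basis. Its \emph{vertices} are the basis elements of degree $0$. A chain is \emph{positive} if its coefficients are $\geq0$. Let $\epsilon:K\to\mathbb Z$ be $1$ on vertices and $0$ on the other basis elements. We call $K$ a \emph{complex} if $\epsilon\partial=0$ and every positive cycle of positive degree is zero. A \emph{map} of complexes is a chain map preserving $\epsilon$ and positivity.
\end{Def}

We write $\emptyset$ for the zero complex, $[k]$ for the chains on the path $0\to\cdots\to k$, and $[s,t]\subseteq[k]$ for a subpath. Put $I=[1]$, with edge $e$. Tensor products carry the product basis and the differential $\partial(a\otimes b)=\partial a\otimes b+(-1)^{\deg a}a\otimes\partial b$. A vertex $v$ also denotes the constant map $a\mapsto\epsilon(a)v$.

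A \emph{homotopy} $h:f\Rightarrow g$ between maps $A\to B$ is a map $A\otimes I\to B$ with ends $f$ and $g$. Equivalently, it is a linear map $h:A\to B$ of degree $1$ which preserves positivity and satisfies
\begin{equation}\label{eq:homotopy}
\partial ha-h\partial a=(-1)^{\deg a}(ga-fa).
\end{equation}

\begin{obs}\label{obs:vanish}
Let $\phi$ be a linear map between complexes, of any degree, which preserves positivity and commutes with $\partial$. If $\epsilon\phi=0$, then $\phi=0$. Indeed, by induction on degree, $\phi$ sends each basis element to a positive cycle killed by $\epsilon$. In particular, every homotopy $f\Rightarrow f$ is zero.
\end{obs}

\begin{Def}
The \emph{double mapping cylinder} of a span of complexes $X=(X_0\xleftarrow{\alpha}M\xrightarrow{\beta}X_1)$ is
\[\Cyl X=X_0\oplus Me\oplus X_1,\qquad \partial(me)=(\partial m)e+(-1)^{\deg m}(\beta m-\alpha m).\]
Here $Me$ is a copy of $M$ raised by one degree, and $X_0,X_1$ are subcomplexes. There is a \emph{projection} $\Cyl X\to I$, which is constant at $i$ on $X_i$ and sends $me$ to $\epsilon(m)e$. We write $\underline K$ for the span $(K=K=K)$, so that $\Cyl\underline K=K\otimes I$.
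\end{Def}

To see that $\Cyl X$ is a complex, let $x_0+me+x_1$ be a positive cycle of positive degree. Then $\partial m=0$, and $\epsilon m=0$ by projecting to $I$. So $m=0$, and then $x_0=x_1=0$. In particular $K\otimes[k]=\Cyl(K\otimes[k-1]\leftarrow K=K)$ and the cubes $I^{\otimes k}$ are complexes.

\begin{Def}
The complexes in $\Theta$ are defined inductively. If $m\geq0$ and $A_1,\dots,A_m\in\Theta$, then $\Theta$ contains $\theta=\Sigma A_1\vee\cdots\vee\Sigma A_m$. This has vertices $v_0,\dots,v_m$ and, for each basis element $a$ of $A_l$, a basis element $\sigma_la$ of degree $\deg a+1$, with
\[\partial\sigma_la=\sigma_l\partial a+\epsilon(a)(v_l-v_{l-1}).\]
Put $\bot=v_0$ and $\top=v_m$. The wedge $\theta\vee\theta'$ identifies $\top\in\theta$ with $\bot\in\theta'$. Note that
\begin{equation}\label{eq:theta-cyl}
\theta_0\vee\Sigma A\vee\theta_1=\Cyl(\theta_0\xleftarrow{\top}A\xrightarrow{\bot}\theta_1).
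\end{equation}
\end{Def}

Complexes form a full subcategory of Steiner's augmented directed complexes, so each complex $K$ has an associated strict $\omega$-category $\nu K$.

\begin{thm}[Steiner \cite{steiner,steiner-simple}; see also \cite{ara-maltsiniotis}]\label{thm:steiner}
If $A$ lies in $\Theta$ or is a cube, then $\Hom(A,K)\to\Hom(\nu A,\nu K)$ is bijective for every $K$. The functor $\nu$ identifies $\Theta$ with Joyal's category, compatibly with suspensions and wedges. It identifies the monoidal category of the $I^{\otimes k}$ with $\square$.
\end{thm}

Thus the objects of $\nu K$ are the vertices of $K$. For $B\in\Theta$, a functor $B\to(\nu K)(x,y)$ is a map $\Sigma B\to K$ with endpoints $x,y$. Composing two of these along an object adds their values on $\sigma b$, because the diagonal $\Sigma B\to\Sigma B\vee\Sigma B$ is $\sigma b\mapsto\sigma_1b+\sigma_2b$.

\subsection{Presheaves on $\Theta$ and their localizations}

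Suspension extends to a cocontinuous functor from $\Psh(\Theta)$ to bipointed presheaves, with right adjoint $(Y,x,y)\mapsto Y(x,y)$. As an endofunctor of $\Psh(\Theta)$, it preserves weakly contractible colimits.

\begin{Def}[\cite{rezk}]
The \emph{Segal maps} are the maps of presheaves
\[\Sigma A_1\amalg_{[0]}\cdots\amalg_{[0]}\Sigma A_m\to\Sigma A_1\vee\cdots\vee\Sigma A_m\qquad(A_l\in\Theta)\]
and their iterated suspensions. We write $L:\Psh(\Theta)\to\Catf$ for the localization at these maps. Its local objects are called \emph{Segal}, and the maps it inverts are \emph{Segal equivalences}. We use the same words for simplicial spaces and the spine inclusions.
\end{Def}

The Segal maps are closed under $\Sigma$, so the suspension--hom adjunction descends to $\Catf$. The nerve $N$ embeds $\sCat_\omega$ fully faithfully in $\Catf$. For a complex $K$ we write $NK$ for $N\nu K$; this is the presheaf $\theta\mapsto\Hom(\theta,K)$.

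\begin{thm}[Haugseng \cite{haugseng}]\label{thm:haugseng}
Let $\tau:\Delta\times\Theta\to\Theta$ send $([m],B)$ to the wedge of $m$ copies of $\Sigma B$. Then $\tau^*:\Catf\to\Psh(\Delta\times\Theta)$ is fully faithful, and its values are Segal in each variable.
\end{thm}

The reference treats $\Delta\times\Theta_n\to\Theta_{n+1}$. The statement above is the limit over $n$.

\begin{Def}
A set $S$ of maps in $\Catf$ is \emph{admissible} if $\Sigma S\subseteq S$ and each member has the form $\Sigma^k(C\to[0])$, with $k\geq0$ and $C\in\Catf$.
\end{Def}

\begin{eg}\label{eg:admissible}
Let $E$ be the walking isomorphism. Then $\Cat_n=L_S\Catf$, where $S$ consists of the maps $\Sigma^k(E\to[0])$ for all $k$ and $\Sigma^k([1]\to[0])$ for $n\leq k<\omega$. The canonical functor of Theorem A is $L_SN$. The empty set is admissible too. Taking $C$ to be a sphere, or the walking coinductive equivalence, gives the remaining localizations on which \cite{campion-gray} constructs a Gray product.
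\end{eg}

\begin{obs}\label{obs:dual}
For a set $D$ of positive integers, let $K^D$ be $K$ with $\partial$ negated on chains of degree in $D$. This involution preserves $\Theta$. It preserves or reverses wedges, and $(\Sigma A)^D\cong\Sigma(A^{D'})$, where $D'=\{d>0\mid d+1\in D\}$. So it acts on $\Psh(\Theta)$ and permutes the Segal maps. The induced involution of $\Catf$ commutes with $N$ and takes admissible sets to admissible sets. When $D$ is the set of odd numbers we write $K^\op$. We have $[k]^\op\cong[k]$, and $a\otimes b\mapsto b\otimes a$ is an isomorphism $(A\otimes B)^\op\cong B^\op\otimes A^\op$.
\end{obs}

\section{Segal conditions for $\theta\otimes[k]$}\label{sec:segal}

In this section we show that $N(\theta\otimes[k])$ takes wedges in either variable to pushouts (Proposition \ref{prop:segal}). Both cases follow from one gluing criterion and a description of the hom-categories.

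\subsection{Gluing over $[2]$}

Given an ordinary category or strict $\omega$-category $X$ with a functor to the poset $[2]$, we write $X_1$, $X_{01}$, and so on for the full subcategories over the indicated elements. If $X$ is an ordinary category and $\phi$ is a morphism from $X_0$ to $X_2$, then $\Fact(\phi)$ is the category of factorizations of $\phi$ through an object of $X_1$. The first lemma is the Segal space form of the flatness criterion of \cite[\S B.3]{ha}. In it we identify categories with their simplicial nerves.

\begin{lem}\label{lem:flat}
Let $X$ be an ordinary category over $[2]$ such that every $\Fact(\phi)$ is weakly contractible. Then $X_{01}\cup X_{12}\to X$ is a Segal equivalence of simplicial spaces.
\end{lem}
\begin{proof}
Let $\calG\subseteq\Delta_{/X}$ be the full subcategory of simplices whose image in $[2]$ is not $\{0,2\}$. The pullback of our map to such a simplex is either an isomorphism or an inclusion $\Delta^{[0,j]}\cup\Delta^{[i,m]}\to\Delta^m$ with $i\leq j$. Both are Segal equivalences. Colimits of presheaves are universal, so it suffices to show that $\calG$ is cofinal in $\Delta_{/X}$.

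A simplex $x$ outside $\calG$ is a join $x_0\star x_2$ of simplices of $X_0$ and $X_2$, connected by a morphism $\phi$. The simplices of $\Fact(\phi)$ are its extensions $x_0\star y\star x_2$ with $y$ in $X_1$. The resulting functor $\Delta_{/\Fact(\phi)}\to\calG_{x/}$ has a right adjoint, which sends $x\to y_0\star y_1\star y_2$ to $x_0\star y_1\star x_2$. Hence $\calG_{x/}$ is weakly contractible, and \cite[Theorem 4.1.3.1]{htt} applies.
\end{proof}

Now let $X$ be a strict $\omega$-category over $[2]$. For $B\in\Theta$, let $X^B$ be the ordinary category with the objects of $X$ and with the functors $B\to X(x,y)$ as morphisms. For $x\in X_0$ and $y\in X_2$, let $U(x,y)\subseteq NX(x,y)$ consist of those $\phi:B\to X(x,y)$ for which $\Fact(\phi)$, formed in $X^B$, is nonempty. For all other pairs put $U(x,y)=NX(x,y)$.

\begin{lem}\label{lem:glue}
Suppose that
\begin{enumerate}
\item[(a)] every $\Fact(\phi)$ is empty or weakly contractible;
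\item[(b)] for all objects $x_0,\dots,x_m$, the inclusion $\prod_iU(x_{i-1},x_i)\to\prod_iNX(x_{i-1},x_i)$ is a Segal equivalence.
\end{enumerate}
Then $NX=NX_{01}\amalg_{NX_1}NX_{12}$ in $\Catf$.
\end{lem}
\begin{proof}
The sets $U(x,y)(B)$ form a subcategory $U^B\subseteq X^B$. Taking simplicial nerves gives maps
\[\tau^*NX_{01}\amalg_{\tau^*NX_1}\tau^*NX_{12}\longrightarrow U^\bullet\longrightarrow X^\bullet=\tau^*NX\]
in $\Psh(\Delta\times\Theta)$. The first is a Segal equivalence for each fixed $B$, by (a) and Lemma \ref{lem:flat}. The second is one for each fixed $[m]$, being a coproduct of the maps in (b). So both induce equivalences on maps into $\tau^*Y$ for $Y\in\Catf$. We conclude by Theorem \ref{thm:haugseng}.
\end{proof}

\begin{lem}\label{lem:stairs}
Let $E,F$ be strict $\omega$-categories, each with a functor $\hgt$ to $[k]^\op$. Consider the full subcategories of $E\times F$ given by
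\[Z=\{(u,v)\mid\hgt u\leq\hgt v\},\qquad R_r=\{(u,v)\mid\hgt u\leq r\leq\hgt v\},\]
where $\leq$ is the order of the integers. Then $\bigcup_{r=0}^kNR_r\to NZ$ is a Segal equivalence.
\end{lem}
\begin{proof}
Let $Z^r\subseteq Z$ be given by $\hgt u\leq r$, so that $Z^0=R_0$ and $Z^k=Z$. For $r>0$, send an object of $Z^r$ to $0$ if $\hgt u=r$, to $2$ if $\hgt v<r$, and to $1$ otherwise. This defines a functor to $[2]$, since morphisms do not increase $\hgt$. We have $Z^r_{01}=R_r$, $Z^r_{12}=Z^{r-1}$ and $Z^r_1=E_{<r}\times F_{\geq r}$.

Let $(\phi,\psi)$ be a morphism of $(Z^r)^B$ from fibre $0$ to fibre $2$. Then $\Fact(\phi,\psi)$ is the product of the category of factorizations of $\phi$ through $E_{<r}$ and that of $\psi$ through $F_{\geq r}$. The first has a terminal object, as $\phi$ ends in $E_{<r}$. The second has an initial object, as $\psi$ starts in $F_{\geq r}$. So (a) holds, (b) is trivial, and $NR_r\cup NZ^{r-1}\to NZ^r$ is a Segal equivalence.

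Since $R_r\cap Z^{r-1}\subseteq R_{r-1}$, the map $\bigcup_{i\leq r}NR_i\to NR_r\cup NZ^{r-1}$ is a pushout of $\bigcup_{i<r}NR_i\to NZ^{r-1}$. The lemma follows by induction on $r$.
\end{proof}

\subsection{The two Segal conditions}

Let $J=[k]$ and $\theta=\Sigma A_1\vee\cdots\vee\Sigma A_m\in\Theta$. We write $(i,s)$ for the vertex $v_i\otimes s$ of $\theta\otimes J$, and call $s$ its \emph{height}. Heights $\hgt$ in $A_l\otimes J^\op$ are defined in the same way. Descriptions like the following are well known; compare \cite{lessard,loubaton-categorical}.

\begin{lem}\label{lem:homs}
The hom-category of $\nu(\theta\otimes J)$ from $(i,s)$ to $(j,t)$ is empty unless $i\leq j$ and $s\leq t$. In that case it is the full subcategory of $\prod_{i<l\leq j}\nu(A_l\otimes J^\op)$ on the objects $(u_l)$ with
\[s\leq\hgt u_{i+1}\leq\cdots\leq\hgt u_j\leq t.\]
Composition is concatenation of tuples. Moreover, $\nu(\theta\otimes[s,t])$ is the full subcategory of $\nu(\theta\otimes J)$ on the objects with height in $[s,t]$.
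\end{lem}
\begin{proof}
The subcomplex $V=\bigoplus_iv_i\otimes J$ lies in degrees $\leq1$ and has no nonzero $1$-cycles. Put $\sigma_l(a\otimes z)=\sigma_la\otimes z$. Then the $\sigma_l$ identify $(\theta\otimes J)/V$ with $\bigoplus_lA_l\otimes J^\op$, raised by one degree.

Let $B\in\Theta$, and let $F:\Sigma B\to\theta\otimes J$ have endpoints $(i,s)$ and $(j,t)$. Write
\[F(\sigma b)=\textstyle\sum_l\sigma_lf_l(b)+g(b),\qquad g(b)\in V.\]
The $f_l:B\to A_l\otimes J^\op$ preserve positivity and commute with $\partial$, and $g$ vanishes in positive degrees. For a vertex $b$, the chain $F(\sigma b)$ is a sum of edges of an acyclic directed graph and has boundary $(j,t)-(i,s)$. So it is a directed path. It follows that $i\leq j$ and $s\leq t$, that the $f_l(b)$ for $i<l\leq j$ are vertices satisfying the stated inequalities, and that these determine $g(b)$. The other $f_l$ vanish on vertices, hence everywhere by Observation \ref{obs:vanish}.

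Conversely, given such maps $f_l$, define $g(b)$ for each vertex $b$ by completing the path. Then $(\partial F-F\partial)(\sigma b)$ lies in $V$ for every $b$. It vanishes for $\deg b=0$ by construction, for $\deg b=1$ because it is then a $1$-cycle, and for $\deg b>1$ by degree. So $F$ is a map.

Composition adds chains, and so concatenates tuples. The last assertion follows from the first by induction on $\theta$, using $J^\op\cong J$.
\end{proof}

\begin{prop}\label{prop:segal}
For $\theta,\theta',\theta''\in\Theta$ and $0<r<k$, the following canonical maps are equivalences, the pushouts being taken in $\Catf$:
\begin{enumerate}
\item $N(\theta'\otimes J)\amalg_{NJ}N(\theta''\otimes J)\to N((\theta'\vee\theta'')\otimes J)$, for every $J\in\Delta$;
\item $N(\theta\otimes[0,r])\amalg_{N\theta}N(\theta\otimes[r,k])\to N(\theta\otimes[k])$.
\end{enumerate}
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:glue}, reading off all homs and full subcategories from Lemma \ref{lem:homs}. In (b) we may assume that all the homs are nonempty and that exactly one step $x\to y$ goes from $X_0$ to $X_2$.

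(1) Let $X=\nu((\theta'\vee\theta'')\otimes J)$, and let $v_c$ be the wedge point. Send $(i,s)$ to $0$, $1$ or $2$ according as $i<c$, $i=c$ or $i>c$. Let $x=(i,s)$ and $y=(j,t)$ with $i<c<j$. A morphism $\phi=(f_l):B\to X(x,y)$ factors through $(c,u)$ if and only if
\[\hgt f_c(b)\leq u\leq\hgt f_{c+1}(b)\quad\text{for all vertices $b$ of $B$},\]
and it then does so uniquely. So $\Fact(\phi)$ is a possibly empty interval of $J$, which gives (a). For (b), let $E$ be the product of $X(x,(c,t))$ with the homs of the other steps, and let $F=X((c,s),y)$. Define $\hgt$ on $E$ using the factor $A_c\otimes J^\op$, and on $F$ using the factor $A_{c+1}\otimes J^\op$. The inclusion in (b) is then exactly that of Lemma \ref{lem:stairs}.

(2) We use induction on the size of the basis of $\theta$. For $\theta=[0]$ this is the usual Segal condition. By (1), the claim for $\theta'\vee\theta''$ follows from the claims for $\theta'$, $[0]$ and $\theta''$. So let $\theta=\Sigma A$ and $X=\nu(\Sigma A\otimes[k])$. Send $(i,s)$ to $0$, $1$ or $2$ according as $s<r$, $s=r$ or $s>r$.

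Let $x=(i,s)$ and $y=(j,t)$ with $s<r<t$. If $i=j$, then $X(x,y)$ and $\Fact(\phi)$ are terminal, and there is nothing to check. Otherwise $(i,j)=(0,1)$, and $\phi$ is a map $B\to A\otimes[s,t]^\op$. It factors through $(0,r)$ exactly when it lands in $A\otimes[r,t]^\op$, and through $(1,r)$ exactly when it lands in $A\otimes[s,r]^\op$. These factorizations are unique, and if both exist then $\Fact(\phi)\cong[1]$. This gives (a). In (b) the homs of the other steps are terminal, so the inclusion is
\[N(A\otimes[s,r]^\op)\cup N(A\otimes[r,t]^\op)\to N(A\otimes[s,t]^\op).\]
This is a Segal equivalence by induction.
\end{proof}

\section{Mapping cylinders}\label{sec:cylinders}

This section contains the main argument. We describe the maps between double mapping cylinders, use them to exhibit objects of $\Theta$ as retracts of cylinders, and then prove Theorem B by subdivision.

\subsection{Lax maps and the density of cubes}

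\begin{Def}
Let $\Span$ be the category of spans of complexes and natural transformations, which we call \emph{strict} maps. Let $\Lax$ have the same objects, a morphism $X\to X'$ being a map $\Cyl X\to\Cyl X'$ over $I$.
\end{Def}

\begin{lem}\label{lem:lax}
A morphism $X\to X'$ of $\Lax$ is the same as maps $f_0:X_0\to X_0'$, $f:M\to M'$ and $f_1:X_1\to X_1'$, together with homotopies
\[h_0:f_0\alpha\Rightarrow\alpha'f,\qquad h_1:\beta'f\Rightarrow f_1\beta.\]
The corresponding map $F$ is $f_i$ on $X_i$, and $F(me)=h_0m+(fm)e+h_1m$.
\end{lem}
\begin{proof}
Let $F$ be a map over $I$. Its component $X_0\to M'$, of degree $-1$, commutes with $\partial$ and is killed by $\epsilon$. So it vanishes by Observation \ref{obs:vanish}. The same then applies to the component $X_0\to X_1'$. Hence $F(X_0)\subseteq X_0'$, and likewise $F(X_1)\subseteq X_1'$. Define $h_0,f,h_1$ by the displayed formula for $F(me)$. Lying over $I$ means that $\epsilon f=\epsilon$. The three components of the equation $\partial F(me)=F\partial(me)$ say that $f$ commutes with $\partial$ and that $h_0,h_1$ satisfy \eqref{eq:homotopy}. The converse is the same calculation.
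\end{proof}

So $\Span$ is the subcategory of $\Lax$ given by $h_0=h_1=0$. The dual lax functoriality of comma objects is studied in \cite{ara-guetta}.

\begin{lem}\label{lem:contract}
Every $\theta\in\Theta$ has homotopies $\lambda:\bot\Rightarrow\id_\theta$ and $\rho:\id_\theta\Rightarrow\top$.
\end{lem}
\begin{proof}
Given such homotopies on $A_1,\dots,A_m$, define them on $\Sigma A_1\vee\cdots\vee\Sigma A_m$ by
\[\lambda v_i=\sum_{l\leq i}\sigma_l\top,\qquad\lambda\sigma_la=\sigma_l\rho a,\qquad\rho v_i=\sum_{l>i}\sigma_l\bot,\qquad\rho\sigma_la=\sigma_l\lambda a.\]
Then $\partial\lambda v_i=v_i-v_0$, and
\[(\partial\lambda-\lambda\partial)\sigma_la=\sigma_l\big((\partial\rho-\rho\partial)a-\epsilon(a)\top\big)=(-1)^{\deg a+1}\sigma_la.\]
Likewise $\partial\rho v_i=v_m-v_i$, and $(\partial\rho-\rho\partial)\sigma_la=\sigma_l((\partial\lambda-\lambda\partial)a+\epsilon(a)\bot)=(-1)^{\deg a}\sigma_la$. These are the equations \eqref{eq:homotopy}.
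\end{proof}

\begin{prop}\label{prop:retract}
Let $\theta_0,A,\theta_1\in\Theta$, and put $C=\theta_0\vee A\vee\theta_1$. Then $X=(\theta_0\xleftarrow{\top}A\xrightarrow{\bot}\theta_1)$ is a retract of $\underline C$ in $\Lax$.
\end{prop}
\begin{proof}
Define $X\to\underline C$ by the inclusions $f_0,f,f_1$ of the three wedge summands, with homotopies $f\lambda$ and $f\rho$. Define $\underline C\to X$ by the maps $g_0,g,g_1$ that collapse $C$ onto the three summands, with homotopies $\rho g_0:g_0\Rightarrow\top$ and $\lambda g_1:\bot\Rightarrow g_1$. The composite $X\to X$ consists of three identity maps and homotopies $\top\Rightarrow\top$ and $\bot\Rightarrow\bot$. These homotopies vanish by Observation \ref{obs:vanish}.
\end{proof}

As a first application we recover the main theorem of \cite{campion-dense}.

\begin{cor}\label{cor:dense}
Every object of $\Theta$ is a retract of a cube, and $\square$ is dense in $\Catf$.
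\end{cor}
\begin{proof}
Every $\theta\neq[0]$ has the form \eqref{eq:theta-cyl}. So it is a retract of $C\otimes I$, where $C\in\Theta$ has two basis elements fewer than $\theta$. The first claim follows by induction.

Let $\widetilde\square\subset\Catf$ be the full subcategory of retracts of cubes. The identity of $\Catf$ is left Kan extended from $\Theta$, hence from $\widetilde\square\supseteq\Theta$. Every functor on $\widetilde\square$ is left Kan extended from $\square$. So the identity is left Kan extended from $\square$. Both deductions use transitivity of Kan extensions \cite[Proposition 4.3.2.8]{htt}.
\end{proof}

\subsection{Strict cylinders are weak cylinders}

\begin{Def}
Let $T:\Psh(\Theta)\to\Catf$ be the cocontinuous extension of $\theta\mapsto N(\theta\otimes I)$. The ends of $I$ give two transformations $L\to T$. Define $W:\Span\to\Catf$ by
\[WX=NX_0\amalg_{NM}TNM\amalg_{NM}NX_1.\]
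The inclusions of the $X_i$ and the map $TNM=\colim_{\theta\to M}N(\theta\otimes I)\to N(M\otimes I)$ induce a natural transformation $w:W\to N\Cyl$ on $\Span$.
\end{Def}

We now replace the legs of a span by their mapping cylinders, as one does in topology. Put
\[X^\sharp=\big(\Cyl(X_0\leftarrow M=M)\longleftarrow M\longrightarrow\Cyl(M=M\to X_1)\big),\]
where $M$ is included as the free end on each side. Thus $\Cyl X^\sharp$ is $\Cyl X$ with the cylinder cut into three. A strict map $X^\sharp\to X'$ consists of exactly the data $(f_0,f,f_1,h_0,h_1)$ of Lemma \ref{lem:lax}, naturally in $X'\in\Span$. Hence
\[(-)^\sharp:\Lax\to\Span\]
is a functor, left adjoint to the inclusion. The unit $\eta:X\to X^\sharp$ is lax, the counit $c:X^\sharp\to X$ is strict, and $c\eta=\id$.

\begin{thm}\label{thm:cylinder}
The map $w_X$ is an equivalence for every span $X$. In particular $TNK\simeq N(K\otimes I)$, naturally in the complex $K$.
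\end{thm}
\begin{proof}
Call a span \emph{basic} if it is as in Proposition \ref{prop:retract}, or if it is $(\theta\leftarrow\emptyset\to\emptyset)$ or $(\emptyset\leftarrow\emptyset\to\theta)$ with $\theta\in\Theta$.

\emph{Step 1: $w_{X^\sharp}$ is an equivalence when $X$ is basic.} This is clear if $M=\emptyset$. Otherwise, by Proposition \ref{prop:retract} and the functoriality of $(-)^\sharp$, it is a retract of $w_{\underline C^\sharp}$ for some $C\in\Theta$. The latter is the map
\[N(C\otimes I)\amalg_{NC}N(C\otimes I)\amalg_{NC}N(C\otimes I)\to N(C\otimes[3]),\]
which is an equivalence by Proposition \ref{prop:segal}(2).

\emph{Step 2: $w$ has a natural section.} A map $\theta\to I$ with $\theta\in\Theta$ is a monotone function on vertices. By \eqref{eq:theta-cyl}, such maps are, up to isomorphism, exactly the projections of basic spans. So for every $X\in\Lax$, the category of basic spans over $X$ in $\Lax$ is equivalent to $\Theta_{/\Cyl X}$. Since $\Theta$ is dense, $N\Cyl:\Lax\to\Catf$ is left Kan extended from the full subcategory of basic spans. A natural transformation out of $N\Cyl$ is therefore the same as one defined on that subcategory.

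By Step 1, it follows that $N\eta:N\Cyl X\to N\Cyl X^\sharp$ lifts along $w_{X^\sharp}$ to a transformation $N\Cyl X\to W(X^\sharp)$, natural in $X\in\Lax$. Restrict this to $\Span$ and compose it with $Wc$. We obtain $s:N\Cyl\to W$ with $ws\simeq N(c\eta)=\id$.

\emph{Step 3: the endomorphism $sw$ of $W$ is an equivalence.} It is one wherever $w$ is, because $s$ is then inverse to $w$. This covers the spans $(K\leftarrow\emptyset\to\emptyset)$ and $(\emptyset\leftarrow\emptyset\to K)$ for all $K$, and the spans $\underline\theta$ for $\theta\in\Theta$. By naturality $sw$ is then an equivalence on $W\underline M=\colim_{\theta\to M}W\underline\theta$. Finally, by definition, $W$ takes the evident cocone from the diagram of spans
\[(X_0,\emptyset,\emptyset)\leftarrow(M,\emptyset,\emptyset)\to\underline M\leftarrow(\emptyset,\emptyset,M)\to(\emptyset,\emptyset,X_1)\]
to $X$ to a colimit cocone. So $sw$ is an equivalence on $WX$.

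As $ws$ and $sw$ are both equivalences, so is $w$.
\end{proof}

\section{The Gray tensor product}\label{sec:gray}

In this section we descend $T$ to $\Catf$ and to its admissible localizations, and then reflect the Day convolution on $\Psh(\square)$.

\subsection{The cylinder and localizations}

The next two formulas appear in \cite{campion-gray} and in Loubaton's work. We derive them from the preceding sections. We leave $L$ out of the notation, and $\vee$ denotes a pushout over a point.

\begin{lem}\label{lem:susp}
There are equivalences in $\Catf$, natural in $Y\in\Psh(\Theta)$:
\begin{enumerate}
\item $\Sigma Y\simeq[0]\amalg_YTY\amalg_Y[0]$;
\item $T\Sigma Y\simeq(\Sigma Y\vee[1])\amalg_{\Sigma Y}\Sigma TY\amalg_{\Sigma Y}([1]\vee\Sigma Y)$.
\end{enumerate}
In particular, a cocontinuous functor on $\Catf$ that inverts $\Sigma f$ and $\Sigma Tf$ also inverts $T\Sigma f$.
\end{lem}
\begin{proof}
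Let $\Theta_+\subset\Psh(\Theta)$ consist of $\Theta$ and the empty presheaf. Every $Y$ is the colimit of $(\Theta_+)_{/Y}$, and this category has an initial object. All the terms above preserve weakly contractible colimits, so they are left Kan extended from $\Theta_+$. It therefore suffices to give the colimit diagrams naturally in $Y=A\in\Theta_+$.

Formula (1) is Theorem \ref{thm:cylinder} for the span $[0]\leftarrow A\to[0]$. For (2), Lemma \ref{lem:homs} exhibits three subcategories of $\nu(\Sigma A\otimes I)$, each running from $(0,0)$ to $(1,1)$; the case $A=\emptyset$ is immediate. They are $\Sigma A\vee[1]$, through $(1,0)$; the full subcategory $\Sigma\nu(A\otimes I^\op)$ on $(0,0)$ and $(1,1)$; and $[1]\vee\Sigma A$, through $(0,1)$. A map from an object of $\Theta$ lands in the first if it hits $(1,0)$, in the third if it hits $(0,1)$, and in the second otherwise. The second meets each of the others in a copy of $\Sigma A$, and contains their intersection. So $N(\Sigma A\otimes I)$ is the iterated pushout of the three nerves, already in $\Psh(\Theta)$. Now apply $L$ and use $I^\op\cong I$.
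\end{proof}

\begin{prop}\label{prop:descend}
The functor $T$ induces a cocontinuous endofunctor of $\Catf$. There is also a cocontinuous endofunctor $T'$ with $T'NK\simeq N(I\otimes K)$, naturally in the complex $K$. Both preserve $S$-equivalences for every admissible $S$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:segal}(1), $T$ inverts the unsuspended Segal maps. If it inverts a Segal map $f$, then it inverts $\Sigma f$ by Lemma \ref{lem:susp}. So $T$ descends to $\Catf$.

We claim that for $f=\Sigma^k(C\to[0])$, the map $Tf$ is an $\{f,\Sigma f\}$-equivalence. Let $k=0$. By Lemma \ref{lem:susp}(1), $Tf$ factors as
\[TC\longrightarrow\Sigma C\xrightarrow{\ \Sigma f\ }\Sigma[0]\simeq T[0],\]
where the first map is a pushout of $f\amalg f$. This proves the claim for $k=0$. If the claim holds for $f$, then $\Sigma Tf$ is a $\{\Sigma f,\Sigma^2f\}$-equivalence, by the suspension--hom adjunction. Hence so is $T\Sigma f$, by Lemma \ref{lem:susp}. The claim follows by induction. Thus the cocontinuous functor $L_ST$ inverts $S$, and therefore all $S$-equivalences.

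Finally put $T'Y=(T(Y^\op))^\op$. Its properties follow from those of $T$ by Observation \ref{obs:dual} and Theorem \ref{thm:cylinder}.
\end{proof}

\subsection{Day convolution and reflection}

\begin{thm}[{Lurie \cite[Propositions 4.8.1.10 and 4.1.7.4]{ha}}]\label{thm:lurie}\leavevmode
\begin{enumerate}
\item There is a monoidal biclosed structure $\hat\otimes$ on $\Psh(\square)$ for which the Yoneda embedding is strong monoidal. If $\calE$ is cocomplete and monoidal, with tensor product cocontinuous in each variable, then restriction $\Fun^{\otimes,\cocts}(\Psh(\square),\calE)\to\Fun^\otimes(\square,\calE)$ is an equivalence.
\item Let $\calW$ be a class of maps in a monoidal $\infty$-category $\calC$, stable under tensoring with objects on either side. Then $\calC\to\calC[\calW^{-1}]$ refines to a strong monoidal functor. For every monoidal $\calE$, restriction identifies $\Fun^\otimes(\calC[\calW^{-1}],\calE)$ with the full subcategory of $\Fun^\otimes(\calC,\calE)$ on the functors inverting $\calW$.
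\end{enumerate}
\end{thm}

Fix an admissible set $S$. Let $N_!:\Psh(\square)\to\Catf$ be the cocontinuous extension of $N$, and put $\Lambda=L_SN_!$. By Corollary \ref{cor:dense}, $\Lambda$ has a fully faithful right adjoint. So $L_S\Catf=\Psh(\square)[\calW^{-1}]$, where $\calW$ is the class of maps inverted by $\Lambda$. Moreover, a functor $F$ out of $L_S\Catf$ is cocontinuous if and only if $F\Lambda$ is.

\begin{thm}\label{thm:exist}
There is a monoidal biclosed structure $\otimes$ on $L_S\Catf$ for which $\Lambda$, and hence the canonical functor $\square\to L_S\Catf$, is strong monoidal.
\end{thm}
\begin{proof}
There are natural equivalences
\[N_!(P\mathbin{\hat\otimes}I)\simeq TN_!P,\qquad N_!(I\mathbin{\hat\otimes}P)\simeq T'N_!P.\]
Indeed, all four functors are cocontinuous in $P$, and they agree naturally on $\square$ by Theorem \ref{thm:cylinder} and Proposition \ref{prop:descend}. Since $T$ and $T'$ preserve $S$-equivalences, $\calW$ is stable under tensoring with $I$ on either side. By associativity it is stable under tensoring with cubes, and by taking colimits it is stable under tensoring with any presheaf. Theorem \ref{thm:lurie}(2) now gives the monoidal structure.

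The functor $\Lambda P\otimes\Lambda(-)\simeq\Lambda(P\mathbin{\hat\otimes}-)$ is cocontinuous, so $\Lambda P\otimes-$ is cocontinuous. The same holds on the other side. As $\Lambda$ is essentially surjective, the structure is biclosed by the adjoint functor theorem.
\end{proof}

\section{Uniqueness of the Gray tensor product}\label{sec:unique}

We built the tensor product directly on the cubes, so its characterization is now formal. Theorems A and C are the case $L_S\Catf=\Cat_n$ of the following.

\begin{thm}\label{thm:unique}
Let $S$ be admissible, and give $\calC=L_S\Catf$ the monoidal structure of Theorem \ref{thm:exist}.
\begin{enumerate}
\item For $\calE$ as in Theorem \ref{thm:lurie}(1), restriction $\Fun^{\otimes,\cocts}(\calC,\calE)\to\Fun^\otimes(\square,\calE)$ is fully faithful, and induces an equivalence
\[\Fun^{\otimes,\cocts}(\calC,\calE)\simeq\Fun^{\cocts}(\calC,\calE)\times_{\Fun(\square,\calE)}\Fun^\otimes(\square,\calE).\]
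\item The space of pairs consisting of a monoidal biclosed structure on $\calC$ and a strong monoidal structure on $\square\to\calC$ is contractible.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By the two parts of Theorem \ref{thm:lurie}, restriction identifies $\Fun^{\otimes,\cocts}(\calC,\calE)$ with the full subcategory of $\Fun^\otimes(\square,\calE)$ on the functors whose cocontinuous extension to $\Psh(\square)$ inverts $\calW$. The same condition describes $\Fun^{\cocts}(\calC,\calE)$ as a full subcategory of $\Fun(\square,\calE)$.

(2) Theorem \ref{thm:exist} gives a point of this space. Let a second point be given, with tensor product $\otimes'$. A path from the first to the second is a strong monoidal structure on the identity functor $(\calC,\otimes)\to(\calC,\otimes')$, together with an identification of its restriction to $\square$ with the given structure on $\square\to(\calC,\otimes')$. By (1) with $\calE=(\calC,\otimes')$, the space of these is contractible.
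\end{proof}

\begin{eg}
Apply part (1) to $\calC=\Catf$ and $\calE=L_S\Catf$. It shows that every admissible localization $L_S$ is strong monoidal. In particular, the Gray tensor product on $\Cat_n$ is the reflection of the one on $\Catf$.
\end{eg}

\end{document}
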